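\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,left=2cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{The Disordered Hierarchical Parity Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hierarchical Parity Model joins two Ising sub-systems at every scale through the product of their spins. It is known to have a parity-locking transition when all couplings are equal, and whether disorder turns it into a spin-glass was left open. In this work the phase diagram is determined for independent couplings with an arbitrary common law. The parity locks if and only if $\min_{0\le\theta\le1}2\,\E e^{-2\theta\beta J}\le1$. Otherwise it converges almost surely to a limit whose law is the unique unlocked fixed point of the Renormalization Group. For bounded couplings, increasing disorder changes the square-root singularity of the order parameter first into a power law with a continuously varying exponent, and then into an essential singularity with an explicit constant. The model has no spin-glass phase at any positive temperature.
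\end{abstract}

\section{Introduction}

A hierarchical spin model on $N=2^n$ sites is assembled from two systems of half the size and a term which joins them,
\begin{equation}
H_n(s)=H_{n-1}(s_L)+H_{n-1}(s_R)+\epsilon_n(s)\,.
\end{equation}
The construction goes back to Dyson \cite{dyson}. Its disordered versions, such as those of \cite{franz,hrem}, are studied because their Renormalization Group (RG) can be written down exactly. Writing down the RG is much easier than solving it, since with disorder it acts on probability distributions.

Hartnett \cite{hartnett} introduced the Hierarchical Parity Model, in which $\epsilon_n$ is a coupling times the product of all the spins in the block. He derived exact recursions for arbitrary couplings. When every coupling equals $J>0$, he showed that the expected parity $P_\infty$ of the infinite system is locked at $1$ for $\beta\ge\beta_c=\ln2/(2J)$, and that $1-P_\infty\sim2\sqrt{2(\beta_c-\beta)J}$ as $\beta\uparrow\beta_c$. Random couplings were examined only numerically and at finite size, and the existence of a spin-glass phase was left open.

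The closest results with disorder come from coding theory. If $2\beta J$ is distributed as the log-likelihood ratio of a symmetric channel, which is the Nishimori condition, the RG is the density evolution of a cycle code. The threshold is then known to lie where the Bhattacharyya parameter $\E e^{-\beta J}$ equals $1/2$ \cite{dz,rsu}. Without this symmetry, exponential moments still give sufficient conditions for locking, as in the min-sum analysis of Bhattad, Rathi and Urbanke \cite{bru}. Their converse is a comparison with the optimal decoder. For $\pm J$ or Gaussian couplings, such a comparison locates the temperature-independent part of the phase boundary. It does not give the rest of the boundary, the boundary for a general law, or the behavior of the RG in the unlocked phase.

In this work the disordered model is analyzed without any symmetry assumption. There are three main results.
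\begin{enumerate}
\item For every coupling law, with no moment condition, we find the exact phase boundary and decide the boundary case. In the unlocked phase we prove almost sure convergence and uniqueness of the fixed point.
\item For bounded couplings, we find the critical behavior of $\Delta=\E[1-P_\infty]$ in terms of a distance $\eps$ to the boundary. As the disorder grows it passes from $\eps^{1/2}$, to $\eps^{1/(2\kappa-2)}$ with $1<\kappa<2$, to $\exp(-c/\sqrt\eps)$. Both $\kappa$ and $c$ are explicit.
\item For every realization of the couplings, the spin-glass susceptibility is at most $2\beta^2$ and the overlap has variance at most $4/N$.
\end{enumerate}

Several ideas are borrowed. The linearized RG is the directed polymer on a tree of Derrida and Spohn \cite{ds}, and we use a theorem of Lyons and Pemantle \cite{lp} for its growth. Exponents governed by a second root $\kappa$ of a moment equation were obtained by Hu and Shi \cite{hs} for a different tree recursion. The mechanism behind $\exp(-c/\sqrt\eps)$ is that of a front with a cutoff \cite{bd,ghs}, and it also appears in planted matching \cite{ssz,dwxy}. The additional difficulty here is frustration: the effective couplings take both signs, and the recursion is not monotone.

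The paper proceeds as follows. Section~\ref{sec:model} fixes notation and collects the properties of the recursion. Section~\ref{sec:sg} rules out spin-glass order, Section~\ref{sec:phase} derives the phase diagram, and Section~\ref{sec:crit} treats the critical behavior. Section~\ref{sec:disc} is a discussion. The two longest arguments are given in Appendices~\ref{app:tight} and~\ref{app:ess}.

\section{The Hierarchical Parity Model}\label{sec:model}

Consider the infinite binary tree with root $o$. A vertex $v$ has depth $|v|$, children $vL$ and $vR$, and a real coupling $J_v$. The system of size $N=2^n$ has a spin $s_i=\pm1$ at each vertex of depth $n$. With $\tau_v$ the product of the spins at or below $v$,
\begin{equation}
H_n=-\sum_{|v|\le n}J_v\tau_v\,.
\end{equation}
The node $(k,p)$ of \cite{hartnett} is the $p$-th vertex of depth $n-k$. Labeling from the root puts all system sizes on one probability space. Throughout, $0<\beta<\infty$.

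Let $Z_v^\pm$ be the partition function of the sub-system rooted at $v$, restricted to $\tau_v=\pm1$, and set
\begin{equation}
x_v=e^{-U_v}=Z_v^-/Z_v^+\,,\qquad a_v=e^{-\xi_v}\,,\qquad \xi_v=2\beta J_v\,.
\end{equation}
The expected parity of the sub-system is $P_v=\tanh(U_v/2)$. A superscript $(n)$ is added when the system size matters, and $P_n:=P_o^{(n)}$. At the leaves $U_v=\xi_v$. Summing over the parities of the two children gives the recursion of \cite{hartnett} in two equivalent forms,
\begin{equation}\label{eq:rec}
x_v=a_v\,(x_{vL}\oplus x_{vR})\,,\qquad U_v=\xi_v+U_{vL}\boxplus U_{vR}\,,
\end{equation}
where
\begin{equation}
x\oplus y=\frac{x+y}{1+xy}\,,\qquad \tanh\frac{U\boxplus V}{2}=\tanh\frac U2\,\tanh\frac V2\,.
\end{equation}

\begin{lemma}\label{lem:box}
For real $U,V$:
\begin{enumerate}
\item[(a)] $\sgn(U\boxplus V)=\sgn U\sgn V$. The modulus $|U\boxplus V|=|U|\boxplus|V|$ is non-decreasing in $|U|$ and $|V|$, and lies between $\min(|U|,|V|)-\ln2$ and $\min(|U|,|V|)$.
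\item[(b)] $|U\boxplus V-U|\le e^{|U|-V}$.
\item[(c)] $|\partial_U(U\boxplus V)|+|\partial_V(U\boxplus V)|=\tanh\frac{|U|+|V|}{2}<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition and from $x\oplus y\le2\max(x,y)$. For (b), write $U\boxplus V-U=\ln(1+e^{-U-V})-\ln(1+e^{U-V})$, and note that both logarithms lie in $[0,e^{|U|-V}]$. For (c), put $t=|\tanh(U/2)|$ and $t'=|\tanh(V/2)|$. The left side equals
\[
\frac{t'(1-t^2)+t(1-t'^2)}{1-t^2t'^2}=\frac{t+t'}{1+tt'}\,.\qedhere
\]
\end{proof}

We will often use the consequence
\begin{equation}\label{eq:min}
|U_v|\le|\xi_v|+\min(|U_{vL}|,|U_{vR}|)\,.
\end{equation}

\section{Absence of a Spin-Glass Phase}\label{sec:sg}

Let $\chi_{ij}=\langle s_is_j\rangle-\langle s_i\rangle\langle s_j\rangle$ and $\chi_{SG}=\beta^2N^{-1}\sum_{i,j}\chi_{ij}^2$. Let $q=N^{-1}\sum_is_is_i'$ be the overlap of two independent samples from the Gibbs measure. A spin-glass would show itself through a divergence of $\chi_{SG}$ or a non-trivial distribution of $q$. Neither occurs.

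\begin{prop}\label{prop:sg}
For arbitrary couplings, temperature and system size, $\sum_j|\chi_{ij}|\le2$ for every $i$. Moreover $\chi_{SG}\le2\beta^2$ and $\langle q^2\rangle-\langle q\rangle^2\le4/N$.
\end{prop}

\begin{proof}
In terms of the variables $\tau_v$, with the constraints $\tau_v=\tau_{vL}\tau_{vR}$, the factor graph is a tree. Summing over everything outside the subtree of $v$ produces a weight proportional to $e^{Y_v\tau_v/2}$, where
\[
Y_o=0\,,\qquad Y_{vL}=(\xi_v+Y_v)\boxplus U_{vR}\,,\qquad Y_{vR}=(\xi_v+Y_v)\boxplus U_{vL}\,.
\]
For a function $F$ of the couplings, let $\|F\|=\sum_j|\partial F/\partial\xi_j|$, with the sum taken over the leaves. By Lemma~\ref{lem:box}(c), $\|F\boxplus F'\|\le\max(\|F\|,\|F'\|)$. Induction upward gives $\|U_v\|\le1$, and induction downward then gives $\|Y_v\|\le1$.

For a leaf $i$ we have $\langle s_i\rangle=\tanh\frac12(\xi_i+Y_i)$, and $Y_i$ does not involve $\xi_i$. Hence for $j\ne i$,
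\[
\chi_{ij}=2\,\frac{\partial\langle s_i\rangle}{\partial\xi_j}=\chi_{ii}\,\frac{\partial Y_i}{\partial\xi_j}\,,\qquad\text{and so}\qquad\sum_{j\ne i}|\chi_{ij}|\le\chi_{ii}\le1\,.
\]
This proves the first two claims. The variance of $q$ is $N^{-2}\sum_{i,j}(\langle s_is_j\rangle^2-\langle s_i\rangle^2\langle s_j\rangle^2)$, which is at most $2N^{-2}\sum_{i,j}|\chi_{ij}|\le4/N$.
\end{proof}

From now on the couplings are independent with a common law, and $J$, $\xi$, $a$ denote generic copies. The same property of $\boxplus$ excludes any singularity of finite order in the free energy.

\begin{prop}\label{prop:smooth}
If $J$ is bounded, then $f(\beta)=-\lim_n(\beta N)^{-1}\E\ln Z_n$ exists and is infinitely differentiable on $(0,\infty)$.
\end{prop}

\begin{proof}
Summing the recursion for $\ln Z_v$ over the tree gives
\begin{equation}\label{eq:f}
-\beta f=\E\ln(2\cosh\beta J)+\sum_{k\ge0}2^{-k-1}\,\E\ln\big[\cosh\beta J+P_kP_k'\sinh\beta J\big]\,,
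\end{equation}
where $J$, $P_k$ and the copy $P_k'$ are independent. Let $b_r(k)$ be the supremum of $|\partial_\beta^rU_o^{(k)}|$ over $\beta$ and the couplings. We claim that $b_r(k)\le C_r(k+1)^{2r-1}$ for all $r\ge1$.

Since $U\boxplus V=\ln\cosh\frac{U+V}2-\ln\cosh\frac{U-V}2$, each partial derivative of $\boxplus$ of positive order is bounded. Differentiate Eq.~\ref{eq:rec} $r$ times. By Lemma~\ref{lem:box}(c), the terms containing an $r$-th derivative of a child contribute at most $b_r(k)$. The derivative of $\xi_o$ is bounded. Every other term contains at least two lower derivatives whose orders sum to $r$, so by induction on $r$ it is $O((k+1)^{2r-2})$. Thus $b_r(k+1)\le b_r(k)+C(k+1)^{2r-2}$, which proves the claim.

On compact sets of $\beta$, the argument of the logarithm in Eq.~\ref{eq:f} is bounded away from zero. Each derivative of that logarithm therefore grows at most polynomially in $k$, and the series may be differentiated term by term any number of times.
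\end{proof}

\section{The Phase Diagram}\label{sec:phase}

The parity-locking transition nevertheless survives disorder. Define
\begin{equation}
\Lambda(\theta)=\ln\big(2\,\E e^{-\theta\xi}\big)\,,\qquad
\rho=\min_{0\le\theta\le1}e^{\Lambda(\theta)}=\min_{0\le\theta\le1}2\,\E e^{-2\theta\beta J}\,.
\end{equation}
The function $\Lambda$ may take the value $+\infty$. It is lower semicontinuous by Fatou's lemma, so the minimum is attained. No assumption is made on the law of $J$ in Propositions~\ref{prop:locked} and~\ref{prop:unlocked}.

\subsection{The Locked Phase}

\begin{prop}\label{prop:locked}
If $\rho\le1$, then $P_n\to1$ almost surely.
\end{prop}

\begin{proof}
Choose $\theta\in(0,1]$ with $2\E a^\theta\le1$. Since $x\oplus y\le x+y$ and $t\mapsto t^\theta$ is subadditive,
\[
\big(x_o^{(n)}\big)^\theta\le\sum_{|v|=n}\ \prod_{w\le v}a_w^\theta\,,
\]
where the product runs over the path from $o$ to $v$. The right side is a non-negative supermartingale. Hence the identically distributed variables $X_v=\limsup_nx_v^{(n)}$ satisfy $\E X_v^\theta<\infty$.

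For a fixed realization, take a subsequence along which $x_o^{(n)}\to X_o$ and the values at the two children converge, to $x'\le X_{oL}$ and $x''\le X_{oR}$. Then
\[
X_o=a_o(x'\oplus x'')\le a_o(X_{oL}+X_{oR})\,.
\]
The inequality is strict when $X_{oL}X_{oR}>0$, because $x'\oplus x''<x'+x''$ whenever $x'x''>0$. The variables $a_o$, $X_{oL}$, $X_{oR}$ are independent. If $\P(X_o>0)>0$, it follows that $\E X_o^\theta<2\E a^\theta\,\E X_o^\theta\le\E X_o^\theta$, which is impossible.
\end{proof}

\subsection{The Unlocked Phase}

The converse has two parts. The first is that the effective coupling cannot escape to infinity with either sign. It is proved in Appendix~\ref{app:tight}.

\begin{lemma}\label{lem:tight}
If $\rho>1$, the laws of $U_o^{(n)}$, $n\ge0$, are tight on $\mathbb R$.
\end{lemma}

The second part turns tightness into convergence.

\begin{prop}\label{prop:unlocked}
If $\rho>1$, then almost surely $U_o^{(n)}$ converges exponentially fast to a finite limit $U$, so that $P_n\to P_\infty=\tanh(U/2)\in(-1,1)$. The law of $U$ is the only probability measure on $\mathbb R$ which satisfies
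\begin{equation}\label{eq:rde}
U\overset{d}{=}\xi+U_1\boxplus U_2\,,
\end{equation}
with $U_1,U_2$ copies of $U$ and with $\xi,U_1,U_2$ independent.
\end{prop}

\begin{proof}
We compare $U_v=U_v^{(n)}$ with a second solution $U_v'$ of Eq.~\ref{eq:rec} on the vertices of depth at most $n$. For convergence, take $U_v'=U_v^{(n+1)}$. For uniqueness, generate $U_v'$ from independent values at depth $n$ drawn from any given solution of Eq.~\ref{eq:rde}. In both cases Lemma~\ref{lem:tight} provides an $M$, independent of $n$, such that each of $|\xi_v|$, $|U_v|$, $|U_v'|$ exceeds $M$ with probability at most $2^{-24}/3$.

Consider a path $o=v_0,v_1,\dots,v_n$, and let $w_i$ be the child of $v_i$ which is off the path. Call an index $i<n$ good if $|\xi_{v_i}|$, $|U_{w_i}|$ and $|U'_{w_i}|$ are all at most $M$, and bad otherwise. Along a fixed path these events are independent. The probability that some path has at least $n/8$ bad indices is therefore at most $2^n\cdot2^n\cdot(2^{-24})^{n/8}=2^{-n}$. Suppose that no path does.

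Put $d_v=|U_v-U_v'|$, and follow the path which always steps to a child with the larger $d$. By Lemma~\ref{lem:box}(c) and the mean value theorem, $d_{v_i}\le d_{v_{i+1}}$. If $i$ is good, Eq.~\ref{eq:min} gives $|U_{v_i}|,|U'_{v_i}|\le2M$. If $i$ and $i+1$ are both good, the two children of $v_i$ thus have values bounded by $2M$ and $M$ in both solutions, and
\[
d_{v_i}\le\gamma\,d_{v_{i+1}}\,,\qquad\gamma=\tanh(3M/2)<1\,.
\]
There are at least $3n/4-1$ such $i$. They all precede the last good index, at which $d\le4M$. Hence
\[
\P\big(d_o>4M\gamma^{3n/4-1}\big)\le2^{-n}\,.
\]
With the first choice of $U'$, the Borel--Cantelli lemma gives almost sure exponential convergence. Passing to the limit in Eq.~\ref{eq:rec} gives Eq.~\ref{eq:rde}. With the second choice, $U_o'$ has the given law for every $n$, so that law is the law of $U$.
\end{proof}

\subsection{The $\pm J$ and Gaussian Models}

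Since $\rho=\min_{0\le b\le\beta}2\E e^{-2bJ}$ is non-increasing in $\beta$, cooling never destroys the locked phase. For a constant coupling $J>0$ the criterion reads $\beta\ge\ln2/(2J)$, and for constant $J<0$ it is never met. This agrees with \cite{hartnett}.

Next let $J=+1$ with probability $p$ and $J=-1$ otherwise, the model examined numerically in \cite{hartnett}. The parity is locked if and only if
\begin{equation}\label{eq:pm}
p\ \ge\ \frac{2e^{2b}-1}{4\sinh2b}\,,\qquad b=\min(\beta,\beta_*)\,,\qquad\beta_*=\tfrac12\ln(2+\sqrt3)\,.
\end{equation}
The boundary curves from $(\beta,p)=(\frac12\ln2,1)$ to $(\beta_*,p_*)$, where $p_*=(2+\sqrt3)/4$, and it stays at $p=p_*$ at all lower temperatures. The Nishimori line $e^{2\beta}=p/(1-p)$ meets it at $\beta=2\beta_*$, in the interior of this straight part.

For Gaussian couplings of mean $J_0$ and unit variance, the parity is locked if and only if $J_0\ge b+\ln2/(2b)$, where $b=\min(\beta,\sqrt{(\ln2)/2})$.

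\section{Critical Behavior}\label{sec:crit}

Fix $B$ and a law $\nu_c$ for $\xi$ which is supported in $[-B,B]$ and has $\rho=1$. Let $\Lambda_c$ be its function $\Lambda$. We approach $\nu_c$ weakly, in any manner, through laws on $[-B,B]$ with $\rho>1$. Then $\Lambda$ and its derivatives converge locally uniformly, and
\begin{equation}
\eps:=\ln\rho\to0\,.
\end{equation}
The order parameter is $\Delta=\E[1-P_\infty]$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, are uniform over laws close enough to $\nu_c$.

By Eq.~\ref{eq:min}, the fixed point satisfies $\P(|U|>t+B)\le\P(|U|>t)^2$, and so
\begin{equation}\label{eq:tail}
\P(|U|>t+kB)\le\P(|U|>t)^{2^k}\,.
\end{equation}
In particular all moments of $e^{-U}$ are finite. The critical behavior depends on the sign of $\Lambda_c'(1)$.

\subsection{Power-Law Regime}

Suppose that $\Lambda_c'(1)<0$. By convexity $\Lambda_c(1)=0$ and $\eps=\Lambda(1)$. Let $\kappa_c=\sup\{\theta:\Lambda_c(\theta)\le0\}\in(1,\infty]$, so that $\Lambda_c<0$ on $(1,\kappa_c)$. If $\kappa_c<\infty$, let $\kappa$ be the root of $\Lambda$ near $\kappa_c$.

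\begin{prop}\label{prop:power}
If $\Lambda_c'(1)<0$, then
\begin{equation}
\begin{cases}
\Delta\sim2\sqrt{(e^{-\Lambda_c(2)}-1)\,\eps}&\text{if }\kappa_c>2\,,\\[2pt]
\Delta=\eps^{1/2+o(1)}&\text{if }\kappa_c=2\,,\\[2pt]
\Delta\asymp\eps^{1/(2\kappa-2)}&\text{if }\kappa_c<2\,.
\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $x,y$ be independent copies of $e^{-U}$, and put $\delta=\E x$. For $1\le\theta\le3$ define
\[
G_\theta=\E\big[(x+y)^\theta-x^\theta-y^\theta\big]\,,\qquad
\Gamma_\theta=\E\big[(x+y)^\theta-(x\oplus y)^\theta\big]\asymp\E\big[x^\theta\min(xy,1)\big]\,.
\]
Taking the $\theta$-th moment of the fixed-point equation gives
\begin{equation}\label{eq:mom}
2\big(e^{-\Lambda(\theta)}-1\big)\,\E x^\theta=G_\theta-\Gamma_\theta\,.
\end{equation}
At $\theta=1$ this says that $\Gamma_1\sim2\eps\delta$. For $1\le\theta\le2$,
\begin{equation}\label{eq:G}
(2^\theta-2)\,\E\min(x,y)^\theta\le G_\theta\le2\delta^\theta\,.
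\end{equation}
The lower bound holds because the integrand of $G_\theta$ is non-decreasing in each variable. The upper bound follows from $(x+y)^\theta\le x^\theta+y^\theta+(2xy)^{\theta/2}$ and Jensen's inequality.

Fix $\theta\in(1,2]$ with $\theta<\kappa_c$. Eqs.~\ref{eq:mom} and~\ref{eq:G} give $\E x^\theta\le C\delta^\theta$. Applying H\"older's inequality to $\E[x;\,x\ge\delta/2]\ge\delta/2$ then gives
\begin{equation}\label{eq:PZ}
\P(x\ge\delta/2)\ge c\,.
\end{equation}
Consequently $\Gamma_1\ge c\,\delta\min(\delta^2,1)$. Also $\Gamma_1\le C\,\E x^\theta\,\E y^{\theta-1}\le C\delta^{2\theta-1}$. Comparing with $\Gamma_1\sim2\eps\delta$, we find $\delta\to0$ and
\[
c\,\delta^2\le\eps\le C\delta^{2\theta-2}\,.
\]
Moreover $\Delta=2\E[x/(1+x)]=2\delta+O(\delta^\theta)\sim2\delta$. Since $\theta$ may be taken arbitrarily close to $2$ when $\kappa_c=2$, that case is settled.

\emph{The case $\kappa_c>2$.} We have $\E x^2\le C\delta^2$. Now fix $\theta\in(2,\min(\kappa_c,3))$. Then $G_\theta\le C\delta\,\E x^{\theta-1}\le C\delta^\theta$, and Eq.~\ref{eq:mom} gives $\E x^\theta\le C\delta^\theta$. Using $\min(xy,1)\le(xy)^{\theta-2}$, we obtain $\Gamma_2=O(\delta^{2\theta-2})=o(\delta^2)$ and
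\[
\Gamma_1=2\,\E\frac{x^2y}{1+xy}=2\delta\,\E x^2+O(\delta^{2\theta-1})\,.
\]
Since $G_2=2\delta^2$, it follows that $\eps\sim\E x^2\sim\delta^2/(e^{-\Lambda_c(2)}-1)$, as claimed.

\emph{The case $\kappa_c<2$.} Put $z=\delta x$ and $M_\theta=\E[z^\theta\min(z,1)]$. By Jensen's inequality and Eq.~\ref{eq:PZ}, the average of $\min(xy,1)$ over $y$ is comparable to $\min(z,1)$. Thus $M_\theta\asymp\delta^\theta\Gamma_\theta$. At $\theta=\kappa$, Eqs.~\ref{eq:mom}--\ref{eq:PZ} give $\Gamma_\kappa=G_\kappa\asymp\delta^\kappa$. Therefore
\[
M_1\asymp\eps\delta^2\,,\qquad M_\kappa\asymp\delta^{2\kappa}\,.
\]
It suffices to prove that $M_\theta\asymp\E z^2$ uniformly for $\theta\in[1,2]$, since this gives $\eps\asymp\delta^{2\kappa-2}$. The bound $M_\theta\le\E z^2$ is immediate.

For the reverse bound, $\Lambda(2)\ge c$ and Eq.~\ref{eq:mom} give $\E z^2\le CM_2$. Hence, for $0<\eta<1<K$,
\begin{equation}\label{eq:split}
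\E z^2\le C\eta\,\E z^2+CK^2\,\P(z>\eta)+C\,\E[z^2;\,z>K]\,.
\end{equation}
Suppose that $a(x\oplus y)>K/\delta$ with $K>e^B$. By Lemma~\ref{lem:box}(a), one of the two arguments is at least $x\oplus y$, and the other is less than $e^B\delta/K$. The fixed-point equation therefore gives
\[
\E[z^2;\,z>K]\le2e^{2B}\,\P(y<e^B\delta/K)\,\E z^2\,.
\]
By Eq.~\ref{eq:PZ} and Markov's inequality, $\P(|U|\le\ln(2/\delta))\ge c$. Eq.~\ref{eq:tail} then shows that $\P(y<e^B\delta/K)\to0$ as $K\to\infty$, uniformly near $\nu_c$. For a fixed small $\eta$ and a fixed large $K$, the first and last terms on the right of Eq.~\ref{eq:split} can thus be absorbed into the left side. This leaves $\E z^2\le C\,\P(z>\eta)\le CM_\theta$.
\end{proof}

For the uniform ferromagnet, $e^{\Lambda_c(2)}=1/2$ and $\eps=2(\beta_c-\beta)J$, so the first case reproduces both the exponent and the amplitude found in \cite{hartnett}.

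On the curved part of the $\pm J$ boundary, one finds $e^{\Lambda_c(2)}=4\sinh^2\beta_c$ and $\kappa_c=\frac1{2\beta_c}\ln\frac p{1-p}-1$. At fixed $p$, both $\eps$ and $|\kappa-\kappa_c|$ are $O(\beta_c-\beta)$, and $\eps\asymp\beta_c-\beta$. Hence, as $\beta\uparrow\beta_c$,
\begin{equation}
\Delta\asymp
\begin{cases}
(\beta_c-\beta)^{1/2}\,,&\frac12+\frac1{\sqrt5}<p\le1\,,\\[4pt]
(\beta_c-\beta)^{\beta_c/\left(\ln\frac p{1-p}-4\beta_c\right)}\,,&p_*<p<\frac12+\frac1{\sqrt5}\,.
\end{cases}
\end{equation}
The second exponent takes every value in $(1/2,\infty)$.

\subsection{Frozen Regime}

Suppose now that $\Lambda_c'(1)>0$. The minimum of $\Lambda$ is then attained at an interior point $\alpha\in(0,1)$, which is the condition for the directed polymer to be frozen \cite{ds}. Put
\begin{equation}
\sigma^2=\Lambda''(\alpha)\,,\qquad R_*=\frac{\pi\sigma}{2\sqrt{2\eps}}\,.
\end{equation}

\begin{prop}\label{prop:ess}
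If $\Lambda_c'(1)>0$, then
\begin{equation}
\ln\Delta=-\alpha R_*+O\big(\ln(1/\eps)\big)\,.
\end{equation}
With probability $1-O(\eps^4)$, one has $\ln(1-P_\infty)=-R_*+O(\ln(1/\eps))$.
\end{prop}

The proof is given in Appendix~\ref{app:ess}. Since $\alpha<1$, the average of $1-P_\infty$ is much larger than its typical value, and it is carried by rare samples.

On the straight part of the $\pm J$ boundary, $\alpha\sigma=\frac12\ln\frac p{1-p}$ and $\rho=4\sqrt{p(1-p)}$. For every fixed $\beta>\beta_*$, as $p\uparrow p_*$,
\begin{equation}
\ln\Delta=-\frac{\pi\ln(2+\sqrt3)}{\sqrt{32\sqrt3\,(p_*-p)}}+O\Big(\ln\frac1{p_*-p}\Big)\,.
\end{equation}
The leading term does not depend on the temperature.

\section{Discussion}\label{sec:disc}

For every coupling law, the Hierarchical Parity Model is either locked or described by a unique RG fixed point, and the single number $\rho$ decides which. Frustration does not produce a spin-glass, because a parity interaction never amplifies a perturbation of its inputs (Lemma~\ref{lem:box}(c)). Disorder instead acts on the locking transition. The square-root law of the uniform model persists while $\kappa_c>2$. It is then replaced by a continuum of exponents, and finally by an essential singularity. In the $\pm J$ model this last change takes place at twice the Nishimori temperature.

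Some questions are not settled here. Section~\ref{sec:crit} assumes bounded couplings, does not cover the multicritical case $\Lambda_c'(1)=0$, and determines only the exponent when $\kappa_c=2$. Proposition~\ref{prop:smooth} does not decide whether the free energy is analytic across the phase boundary. Finally, the contraction used in Proposition~\ref{prop:unlocked} ceases to be strict at zero temperature, so the ground states require a separate analysis.

\appendix

\section{Tightness of the Effective Coupling}\label{app:tight}

We prove Lemma~\ref{lem:tight}. If $J=0$ almost surely, all $U_v$ vanish, so we exclude this case. We use one external result \cite[Theorem 1(1)]{lp}. Let $a_v$ be independent copies of a variable $0<a<\infty$, and give the edge above $v$ the conductance $\prod_{o<w\le v}a_w$. If $2\min_{0\le\theta\le1}\E a^\theta>1$, then the binary tree almost surely has positive effective conductance to infinity. Shorting each level shows that the reciprocals of the level sums of the conductances are summable. Hence, when $\rho>1$,
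\begin{equation}\label{eq:LP}
\sum_{|v|=k}\ \prod_{w<v}a_w\longrightarrow\infty\quad\text{almost surely as }k\to\infty\,.
\end{equation}

Write $U^{(m)}$ for $U_o^{(m)}$, and let $Q_m$ be the least $t$ with $\P(|U^{(m)}|\le t)\ge1/3$. With $S_k=\sum_{|v|<k}|\xi_v|$, iterating Eq.~\ref{eq:min} gives
\begin{equation}\label{eq:S}
|U_o|\le S_k+\min_{|w|=k}|U_w|\,,\qquad
\P\big(|U^{(m+k)}|>Q_m+t\big)\le\P(S_k>t)+(2/3)^{2^k}\,.
\end{equation}
It therefore suffices to show that $Q_m$ is bounded.

Suppose that it is not, and choose $n_j\to\infty$ with $q_j:=Q_{n_j}=\max_{m\le n_j}Q_m\to\infty$. Put $\eta=1/100$. By Eq.~\ref{eq:S} there is a constant $c_0$ such that, for each fixed $k$ and all large $j$,
\begin{equation}\label{eq:mark}
\P\big(|U^{(n_j-k)}|>q_j+c_0\big)\le\eta\,.
\end{equation}

Pass to a subsequence along which $U^{(n_j-k)}$ converges in law on $[-\infty,\infty]$ for every $k$. Let $p_k^\pm$ be the limiting masses at $\pm\infty$, and put $r_k=p_k^++p_k^-$ and $m_k=p_k^+-p_k^-$. The operation $\boxplus$ extends continuously to $[-\infty,\infty]^2$. Its value is infinite exactly when both arguments are, and the signs then multiply. Thus
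\[
r_k=r_{k+1}^2\,,\qquad m_k=m_{k+1}^2\ge0\,.
\]
Also $r_0\ge2/3$, because $q_j\to\infty$. We can therefore choose $k_0$ such that $r_{k_0}\ge1-\eta$ and, if $m_0>0$, also $m_{k_0}\ge1-\eta$. Fix a vertex $w$ of depth $k_0$ and a constant $c_1$ with $\P(S_{k_0}>c_1)\le\eta$. We will show that
\begin{equation}\label{eq:goal}
\liminf_j\ \P\big(|U_w^{(n_j)}|\le q_j-c_1-1\big)>0.4\,.
\end{equation}
By Eq.~\ref{eq:S}, this implies $\P(|U^{(n_j)}|\le q_j-1)>1/3$ for large $j$, contradicting the definition of $q_j$.

Put $c_2=c_0+c_1+1$. In each case below, $U_w$ is expressed through finitely many independent values $U_v$ and the couplings between them and $w$. By Skorokhod's representation theorem we may assume that these values converge almost surely as $j\to\infty$, and that they are independent of those couplings.

\emph{Case 1: $m_0>0$.} For $v$ lying $k$ levels below $w$, let $A_v=\prod_{w\le u<v}a_u$, and put $W=\sum_vA_v$. By Eq.~\ref{eq:LP} we can fix $k$ with $\P(W\ge4e^{c_2})\ge1-\eta$. All $2^k$ values $U_v$ tend to $+\infty$ with probability
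\[
(p^+_{k_0+k})^{2^k}\ge m_{k_0+k}^{2^k}=m_{k_0}\ge1-\eta\,.
\]
On this event the recursion linearizes: $x_w\to0$ and $x_w/\sum_vA_vx_v\to1$. By Eq.~\ref{eq:mark} and independence, the fraction of $W$ carried by vertices with $|U_v|>q_j+c_0$ has mean at most $\eta$. It thus exceeds $1/2$ with probability at most $2\eta$. So with probability at least $1-4\eta-o(1)$,
\[
1\ge x_w\ge\tfrac14We^{-q_j-c_0}\ge e^{-(q_j-c_1-1)}\,,
\]
which proves Eq.~\ref{eq:goal}.

\emph{Case 2: $m_0=0$.} Now $m_k=0$ for all $k$. Take a fixed downward path $w=w_0,w_1,\dots,w_k$. Consider the independent values at $w_k$ and at the siblings of $w_1,\dots,w_k$. Their limits are all infinite with probability
\[
r_{k_0+k}\prod_{i=1}^kr_{k_0+i}=r_{k_0}\ge1-\eta\,.
\]
Given this event, the signs of these limits are independent and unbiased. Each $U_{w_i}$ then diverges, with a sign $b_i$ equal to the product of the signs at its two children. The signs $b_0,\dots,b_{k-1}$ are therefore independent, unbiased, and independent of $\xi_{w_0},\dots,\xi_{w_{k-1}}$. By Lemma~\ref{lem:box}(a), $|U_{w_i}|\le b_i\xi_{w_i}+|U_{w_{i+1}}|$ for large $j$, so that
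\[
|U_w|\le|U_{w_k}|+T_k\,,\qquad T_k=\sum_{i<k}b_i\xi_{w_i}\,.
\]
Conditionally, $T_k$ is a symmetric random walk whose steps are not identically zero. Hence the conditional probability that $T_k\le-c_2$ tends to $1/2$, and we fix $k$ for which it is at least $0.45$. Together with Eq.~\ref{eq:mark}, this bounds the left side of Eq.~\ref{eq:goal} from below by $0.45(1-\eta)-\eta>0.4$. \qed

\section{The Essential Singularity}\label{app:ess}

We prove Proposition~\ref{prop:ess}. Let $U_1,U_2$ be independent copies of $U$, and put $V=U_1\boxplus U_2$. With $\K\phi(z)=2\,\E\phi(z+\xi)$, the fixed-point equation reads
\begin{equation}\label{eq:stat}
2\,\E\phi(U)=\E\,\K\phi(V)\,.
\end{equation}
Let $L$ be the smallest median of $|U|$. By Eq.~\ref{eq:tail}, $\P(|U|>L+kB)\le2^{-2^k}$. The same equation gives $\P(|U|\le t)\le2^{-k}$ for $t<L-kB$. So with $\ell=C_0\ln(1/\eps)$ and $C_0$ a large constant,
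\begin{equation}\label{eq:T}
\P(|U|>L+\ell)\le e^{-1/\eps}\,,\qquad\P(|U|\le L-\ell)\le\eps^4\,.
\end{equation}

The law $\nu_c$ is not a point mass, because $\Lambda_c$ is not affine. Hence $\sigma\ge c$, and $\alpha$ stays away from $0$ and $1$. In a fixed complex neighborhood of $0$, the function $\Lambda(\alpha+\zeta)$ is analytic and equals $\eps+\frac12\sigma^2\zeta^2(1+O(\zeta))$. For $h=\pm\eps^2$, inverting the square root of the last term gives a solution of $\Lambda(r+i\omega)=h$ with
\[
r=\alpha+O(\eps)\,,\qquad\omega=\frac{\sqrt{2\eps}}{\sigma}+O(\eps)\,,\qquad R:=\frac{\pi}{2\omega}=R_*+O(1)\,.
\]
For any $z_0$, the function $\psi(z)=e^{-rz}\cos\omega(z-z_0)$ then satisfies $\K\psi=e^h\psi$. We will test Eq.~\ref{eq:stat} against truncations of such functions.

\paragraph{Step 1: an inequality from subadditivity.}
Take $h=-\eps^2$, and fix a constant $D$ with $1/D\le\min(r,1-r)$. If $|z-z_0|\le R-D$, then $|\omega\tan\omega(z-z_0)|\le\omega\cot\omega D\le1/D$. On this range, therefore, $\psi>0$ and $-1\le\psi'/\psi\le0$. Let $[z_1,z_2]$ be an interval in this range, and put $I=[z_1+B,z_2-B]$. Let $\phi$ equal $\psi$ on $[z_1,z_2]$ and be extended continuously by constants.

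Then $\phi$ is non-increasing and $e^z\phi(z)$ is non-decreasing, and the same holds for $\K\phi$. In other words, $F(x)=\K\phi(-\ln x)$ is non-decreasing and $F(x)/x$ is non-increasing. It follows that $F(x\oplus y)\le F(x+y)\le F(x)+F(y)$. Eq.~\ref{eq:stat} now gives $\E\phi(U)\le\E\,\K\phi(U)$. We have $\K\phi=e^{-\eps^2}\phi$ on $I$, and $\K\phi\le2\psi(z_1)$ everywhere. Hence
\begin{equation}\label{eq:super}
\eps^2\,\E[\psi(U);\,U\in I]\le4\psi(z_1)\,\P(U\notin I)\,.
\end{equation}

\paragraph{Step 2: lower bound on $L$.}
Apply Eq.~\ref{eq:super} with $z_0=0$ and $z_2=-z_1=R-D$. On $I$ we have $\psi\ge e^{-2R}\psi(z_1)$, so
\[
\P(|U|>R-D-B)\ge\tfrac15\eps^2e^{-2R}>e^{-1/\eps}\,.
\]
By Eq.~\ref{eq:T}, $L\ge R_*-O(\ell)$.

\paragraph{Step 3: the sign of $U$.}
By Step 2, Eq.~\ref{eq:T} and Lemma~\ref{lem:box}(a), $\P(|V|\le B)\le2\eps^4$. When $|V|>B$, the variable $\xi+V$ has the sign of $V$ and modulus $|V|+\xi\sgn V$. Thus $m=\E\sgn U$ satisfies $|m-m^2|\le4\eps^4$, and
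\[
\E|U|\le\E\min(|U_1|,|U_2|)+m^2\,\E\xi+C\eps^4\,.
\]
The last inequality implies
\[
\tfrac12\,\E\big||U_1|-|U_2|\big|\le Bm^2+C\eps^4\,.
\]
The left side is bounded below by a positive constant. To see this, represent $U_1$ by the right side of Eq.~\ref{eq:rde} and condition on everything except its $\xi$. This gives $\E\big||U_1|-|U_2|\big|\ge(1-2\eps^4)\inf_t\E|\xi-t|\ge c$. Hence $m^2\ge c$, and then $|m-m^2|\le4\eps^4$ forces $m\ge1-C\eps^4$. With Eq.~\ref{eq:T},
\begin{equation}\label{eq:pos}
\P(U\le L-\ell)\le C\eps^4\,.
\end{equation}

Put $t=L-\ell-3\ln(1/\eps)$. If $|U_1|\le t$ and $U_2>L-\ell$, Lemma~\ref{lem:box}(a,b) shows that $V$ lies between $0$ and $U_1$ and is within $\eps^3$ of $U_1$. Call $\phi\ge0$ admissible if it vanishes outside $[-t,t]$ and satisfies $\phi(z')\ge(1-\eps^3)\phi(z)$ whenever $z'$ lies between $0$ and $z$ and $|z'-z|\le\eps^3$. The event just described is disjoint from the one with $U_1$ and $U_2$ exchanged. For admissible $\phi$, Eq.~\ref{eq:pos} therefore gives
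\begin{equation}\label{eq:sub}
\E\phi(V)\ge2(1-C\eps^3)\,\E\phi(U)\,.
\end{equation}

\paragraph{Step 4: upper bound on $L$.}
Take $h=+\eps^2$ and $\phi(z)=e^{-rz}\cos(\omega z)\mathbf 1_{\{|z|\le R\}}$. The cosine is non-positive for $R\le|z|\le R+B$, so $\K\phi\ge e^{\eps^2}\phi$ everywhere. Suppose that $R\le t$. Then $\phi$ is admissible, and Eqs.~\ref{eq:stat} and~\ref{eq:sub} give
\[
\E\phi(U)\ge e^{\eps^2}(1-C\eps^3)\,\E\phi(U)\,.
\]
Hence $\E\phi(U)=0$, and the essential infimum $u_0$ of $|U|$ is at least $R$.

This is impossible. Since $\E[\xi e^{-\alpha\xi}]=0$ and $\xi$ is not constant, there is an $\eta>0$ such that both $\xi>\eta$ and $\xi<-\eta$ have positive probability. Also $|V|\ge R-\ln2>B$ almost surely, and $|V|<u_0+\eta$ with positive probability. Giving $\xi$ the sign opposite to $V$ then yields $|\xi+V|<u_0$ with positive probability, a contradiction. So $t<R$, and with Step 2,
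\begin{equation}\label{eq:L}
L=R_*+O(\ell)\,.
\end{equation}
Since $1-P_\infty=2/(1+e^U)$, Eqs.~\ref{eq:T}, \ref{eq:pos} and~\ref{eq:L} prove the second assertion of Proposition~\ref{prop:ess}.

\paragraph{Step 5: upper bound on $\Delta$.}
The function $\phi(z)=e^{-\alpha z}(z+B+2)_+\mathbf 1_{\{z\le t\}}$ is admissible. Under the law tilted by $e^{-\alpha\xi}$, the variable $\xi$ has mean zero. Jensen's inequality thus gives $\K\phi(z)\ge e^\eps\phi(z)$ for $z\le t-B$. For $z>t-B$ we have $\phi(z)\le Cte^{-\alpha t}$. So $\K\phi\ge e^\eps\phi-Cte^{-\alpha t}$ everywhere, and Eqs.~\ref{eq:stat} and~\ref{eq:sub} give
\[
\E\phi(U)\le C\eps^{-1}te^{-\alpha t}\,.
\]

It remains to control the mass to the left of $-B-1$. If one of $U_1,U_2$ is below $-B-1$ and the other is above $L-\ell$, then $V<-B$ by Lemma~\ref{lem:box}(a,b), and so $\xi+V<0$. Hence $\P(U<0)\ge\frac32\P(U<-B-1)$, which gives
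\[
\P(U<-B-1)\le2\,\P(-B-1\le U<0)\le2\,\E\phi(U)\,.
\]
On $[-B-1,t]$ we have $\min(1,e^{-z})\le\phi(z)$. Therefore
\[
\Delta\le2\,\E\min(1,e^{-U})\le6\,\E\phi(U)+2e^{-t}\le\eps^{-C}e^{-\alpha R_*}\,.
\]

\paragraph{Step 6: lower bound on $\Delta$.}
Apply Eq.~\ref{eq:super} with $z_0=R/2$ and $[z_1,z_2]=[0,4R/3]$. On this interval the cosine is at least $\cos(5\pi/12)$, and $\psi(z_1)\le1$. By Eq.~\ref{eq:L}, $L+\ell<4R/3-B$. By Eq.~\ref{eq:pos} and the definition of $L$, $\P(B\le U\le L)\ge1/3$. With Eq.~\ref{eq:T}, it follows that
\[
c\,\eps^2e^{-rL}\le\P(U<B)+e^{-1/\eps}\,.
\]
The last term is negligible, and $rL=\alpha R_*+O(\ell)$. Thus
\[
\Delta\ge\frac{2\,\P(U<B)}{1+e^B}\ge\eps^Ce^{-\alpha R_*}\,,
\]
which completes the proof. \qed

\end{document}
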